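# Limits on the weak production of new hidden charm states in semi-leptonic decays of $B_c$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive upper limits on the production of $X(3872)$, $X(3940)$, $Y(3940)$ and other scalar and axial-vector hidden charm states in semi-leptonic $B_c$ decays. No model of the produced state is used: it may be a charmonium, a molecule, a tetraquark or any mixture of these. Only the $B_c$ and the $1P$ charmonia are treated as non-relativistic bound states, and the weak current is kept through first order in the quark velocity. Completeness and orthogonality to the $1P$ states then bound the form factors at every recoil. We find ${\rm BR}(B_c\to X(3872)l\bar\nu_l)\le4.4\times10^{-4}\,Z$, where $Z\le1$ is the $c\bar c$ probability of $X(3872)$. All $1^{++}$ final states at or above this mass together cannot exceed $4.5\times10^{-4}$. The light-cone sum rule width exceeds the limit by a factor of 17, and the light-front width by a factor of 2. A measurement of the rate will give a lower bound on the charmonium content of $X(3872)$.

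## I. Introduction

More than twenty years after the discovery of $X(3872)$, the quark content of this particle and of its neighbours $X(3940)$ and $Y(3940)$ remains open. The line shape of $X(3872)$ indicates a compact component of less than one third [1], while its radiative decays suggest that this component is sizeable [2].

Wang and Lü [3] proposed to test these states in semi-leptonic $B_c$ decays. Treating them as $2P$ charmonia in light-cone QCD sum rules, they obtained branching fractions of $(6-7)\times10^{-3}$. Later calculations disagree with this result and with each other. In units of $10^{-16}$ GeV, the width of $B_c\to X(3872)e\bar\nu_e$ is 95 in Ref. [3], 12 in the covariant light-front model [4], 1.2 in the relativistic quark model [5], and 0.96 in the latest Bethe–Salpeter analysis [6]. The authors of Ref. [6] estimate that twice the present LHCb data may suffice to see the decay.

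All these calculations take $X(3872)$ to be a pure $c\bar c$ state with a model wave function, which is the hypothesis to be tested. Ratios of semi-leptonic to non-leptonic rates [7] and spin symmetry relations [8] avoid the wave function, but leave the size of the rate undetermined.

In this work we eliminate the final-state wave function and bound the rate itself. To our knowledge no such limit has been given for these states. The use of completeness follows the Bjorken sum rule for $B$ decays [9]. The need to keep the $1/m_Q$ terms of the current for $P$-wave final states is known from Ref. [10], and overlap representations of $B_c$ decays to $P$-wave charmonia were given in Ref. [11]. The new steps are to resolve the sum rule in $J^{PC}$, to subtract the $1P$ state with a controlled error, and to extend the result to all recoils.

Section II describes the wave functions that are needed. The sum rules are derived in Section III. Section IV gives the numerical limits and compares them with earlier results, and Section V is a summary.

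## II. The wave functions of $B_c$ and hidden charm states

Let $\kappa_\pm=1/(2m_c)\pm1/(2m_b)$. We assume that the $B_c$ and the $1P$ charmonia, which lie far below the open flavour thresholds, are two-body eigenstates of

$$H_B=\kappa_+\mathbf p^2+V(r),\qquad H_c=\mathbf p^2/m_c+V(r). \tag{1}$$

Their radial wave functions are $R(r)$ and $R_1(r)$, normalized with the measure $r^2dr$. Averages $\langle\cdots\rangle$ refer to the $B_c$. For an increasing potential $R'\le0$, since $(r^2R')'=r^2(V-E_B)R/\kappa_+$ changes sign once, from negative to positive, and $r^2R'$ vanishes at both ends.

Now let $X$ be any other hidden charm state at rest with $J^{PC}=0^{++}$, $1^{++}$ or $1^{+-}$. Its $c\bar c$ component is necessarily $^3P_0$, $^3P_1$ or $^1P_1$, with some radial function $R_X$. Its remaining components are arbitrary. We use only

$$\|R_X\|^2=Z\le1,\qquad \langle R_1|R_X\rangle=0. \tag{2}$$

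The second relation is the orthogonality of $X$ to the $1P$ state with the same quantum numbers. With $Q=1-|R_1\rangle\langle R_1|$, the Schwarz inequality and completeness give, for any radial function $h$,

$$|\langle R_X|h\rangle|^2\le Z\|Qh\|^2,\qquad \sum_X|\langle R_X|h\rangle|^2=\|Qh\|^2. \tag{3}$$

The sum runs over all states of the channel except the $1P$, including the continuum.

Since $R_1$ is not known in closed form, we introduce a normalized positive trial function $\chi$. If $E_1$ and $E_2$ are the two lowest $P$-wave levels of $H_c$, Eckart's inequality [12] reads

$$\delta^2\equiv1-\langle R_1|\chi\rangle^2\le\frac{\langle\chi|H_c|\chi\rangle-E_1}{E_2-E_1}. \tag{4}$$

The non-zero eigenvalues of $|\chi\rangle\langle\chi|-|R_1\rangle\langle R_1|$ are $\pm\delta$. Hence

$$1-\delta-|\chi\rangle\langle\chi|\ \le\ Q\ \le\ 1+\delta-|\chi\rangle\langle\chi|. \tag{5}$$

The weak current will generate two normalized non-negative functions,

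$$\phi_r=\frac{rR}{\sqrt{\langle r^2\rangle}},\qquad \phi_p=-\frac{R'}{\sqrt{\langle\mathbf p^2\rangle}}.$$

For $i=r,p$ we put $C_i=\langle\chi|\phi_i\rangle^2$. We denote by $\Sigma_i$ the variance of $r$ in the probability distribution $d\rho_i\propto\chi\phi_i\,r^2dr$.

For the numerical work we take the Cornell potential [13], $V=-\alpha/r+\sigma r$, with

$$m_c=1.5\ {\rm GeV},\quad m_b=4.9\ {\rm GeV},\quad \alpha=4/9,\quad \sqrt\sigma=4/9\ {\rm GeV}. \tag{6}$$

These values of $(\alpha,\sigma)$ lie between the unquenched lattice fits $(0.47,\,0.18\ {\rm GeV}^2)$ and $(0.37,\,0.20\ {\rm GeV}^2)$ [14]. The Appendix shows that

$$\begin{aligned}
&\langle r^2\rangle=3.033\ {\rm GeV}^{-2},&&C_r=0.8476,&&\Sigma_r=0.940\ {\rm GeV}^{-2},\\
&\langle\mathbf p^2\rangle=0.8047\ {\rm GeV}^{2},&&C_p=0.6535,&&\Sigma_p=0.920\ {\rm GeV}^{-2},\qquad\delta<0.033 .
\end{aligned} \tag{7}$$

## III. Sum rules for the weak transition form factors

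Let $M$ and $m$ be the masses of $B_c$ and $X$, and $\Delta=M-m$. We use the form factor conventions of Ref. [3]:

$$\begin{aligned}
\langle S(p)|\bar c\gamma_\mu\gamma_5b|B_c(p+q)\rangle&=-i(f_+p_\mu+f_-q_\mu),\\
\langle A(p)|\bar c\gamma_\mu(1-\gamma_5)b|B_c(p+q)\rangle&=-\frac{2iA}{\Delta}\epsilon_{\mu\alpha\beta\gamma}\epsilon^{*\alpha}q^\beta p^\gamma-\Delta V_1\epsilon^*_\mu+\dots,
\end{aligned} \tag{8}$$

where the dots denote terms proportional to $\epsilon^*\cdot q$.

We work in the rest frame of $X$, so that this state never has to be boosted. The four-velocity of $B_c$ is $(w,0,0,u)$ with $u^2=w^2-1$. The lepton pair has energy $q_0=Mw-m$ and momentum $q_3=Mu$. For a light lepton,

$$\frac{d\Gamma}{dw}=\frac{G_F^2|V_{cb}|^2m^3u}{12\pi^3}\,\mathcal S,\qquad
\mathcal S=\sum_{\rm pol}\Big[q^2\big(|J^x|^2+|J^y|^2\big)+|q_3J^0-q_0J^z|^2\Big], \tag{9}$$

where $J^\mu$ is the matrix element of the $V-A$ current divided by $2\sqrt{Mm}$.

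The initial $b$ and $\bar c$ have momenta $m_bu\hat z+\mathbf p$ and $k\hat z-\mathbf p$, with $k=m_cu$. The final $c$ quark therefore has momentum $\mathbf p-k\hat z$. We count $u$ as of the order of the quark velocity $v$. Expanding the Dirac spinors through first order gives

$$\mathcal V^0=1,\quad \boldsymbol{\mathcal V}=\kappa_+\mathbf p+i\boldsymbol\sigma\times(\kappa_-\mathbf p-u\hat z),\quad
\mathcal A^0=\kappa_+\boldsymbol\sigma\cdot\mathbf p,\quad \boldsymbol{\mathcal A}=\boldsymbol\sigma. \tag{10}$$

Each operator acts on the $B_c$ wave function, and the result is multiplied by $e^{-ikz}$, which is not expanded.

With $\mathbf n=\mathbf r/r$, the angular averages of $n_ie^{-ikz}$ and $n_in_le^{-ikz}$ are $-ij_1(kr)\delta_{iz}$ and ${\rm diag}(j_1/kr,\,j_1/kr,\,j_1')_{il}$. Projected on the $P$-wave state $\sqrt{3/4\pi}\,n_iR_X$, the operators $1$ and $p_l$ thus become

$$1\to-iF\delta_{iz},\qquad p_l\to iD_{il},\qquad D={\rm diag}(T,T,L), \tag{11}$$

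with

$$F=\sqrt3\,\langle R_X|j_1R\rangle,\quad T=-\sqrt3\,\Big\langle R_X\Big|\frac{j_1}{kr}R'\Big\rangle,\quad L=-\sqrt3\,\langle R_X|j_1'R'\rangle. \tag{12}$$

The matrix $\sigma_j$ turns the spin singlet into the triplet with Cartesian index $j$. The triplet amplitudes are therefore

$$\begin{aligned}
\mathcal A^0_{ij}&=i\kappa_+D_{ij},&\mathcal A^a_{ij}&=-iF\delta_{iz}\delta_{ja},\\
\mathcal V^0_{ij}&=0,&\mathcal V^a_{ij}&=-\epsilon_{ajl}\,(\kappa_-D_{il}+uF\delta_{iz}\delta_{lz}),
\end{aligned} \tag{13}$$

and the singlet amplitudes are

$$\mathcal V^0_i=-iF\delta_{iz},\qquad \mathcal V^a_i=i\kappa_+D_{ia}. \tag{14}$$

### A. Sum rules for the overlap integrals

The rates will involve $F$ and the combinations

$$G_\nu=(1-\xi)T+\xi L,\qquad \nu=\frac{1+2\xi}{5},\qquad 0\le\xi\le1 .$$

The Bessel functions in Eq. (12) can be written as

$$\frac{3j_1(x)}{x}=\frac32\int_0^1(1-t^2)\cos xt\,dt,\qquad 3j_1'(x)=3\int_0^1t^2\cos xt\,dt .$$

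The two weights are probability densities with second moments $1/5$ and $3/5$. Their convex combination defines $c_\nu(x)=\int\cos xt\,d\omega(t)$, with $\int t^2d\omega=\nu$. In this notation,

$$F=k\sqrt{\langle r^2\rangle/3}\,\langle R_X|c_{1/5}(kr)\phi_r\rangle,\qquad
G_\nu=\sqrt{\langle\mathbf p^2\rangle/3}\,\langle R_X|c_\nu(kr)\phi_p\rangle . \tag{15}$$

By Eq. (3), it remains to bound $\|Qc_\nu\phi_i\|$. Two applications of the Schwarz inequality give

$$c_\nu'(x)^2\le\nu\int\sin^2xt\,d\omega\le\nu\,[1-c_\nu(x)^2].$$

We can therefore write $c_\nu(kr)=\cos\Theta(r)$ with $|\Theta'|\le k\sqrt\nu$. Since $Q$ and $\phi_i$ are real, $Qc_\nu\phi_i$ is the real part of $Qe^{i\Theta}\phi_i$. Equation (5) then yields

$$\|Qc_\nu\phi_i\|^2\le\|Qe^{i\Theta}\phi_i\|^2\le1+\delta-C_i\iint\cos[\Theta(r)-\Theta(r')]\,d\rho_i(r)\,d\rho_i(r').$$

The cosine is at least $1-\nu k^2(r-r')^2/2$, so the double integral is at least $1-\nu k^2\Sigma_i$. For every recoil we arrive at

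$$\begin{aligned}
|F|^2&\le Z\,\frac{k^2\langle r^2\rangle}{3}\Big[1-C_r+\delta+\tfrac15k^2C_r\Sigma_r\Big],\\
|G_\nu|^2&\le Z\,\frac{\langle\mathbf p^2\rangle}{3}\Big[1-C_p+\delta+\nu k^2C_p\Sigma_p\Big].
\end{aligned} \tag{16}$$

With $Z$ replaced by 1, the same expressions bound $\sum_X|F|^2$ and $\sum_X|G_\nu|^2$ at fixed $w$. Inserting Eq. (7) and rounding upwards gives

$$|F|^2\le Z\,u^2(0.43+0.82\,u^2),\qquad |G_\nu|^2\le Z\,(0.102+0.37\,\nu u^2). \tag{17}$$

At zero recoil these limits are close to the best possible. There the lower inequality in Eq. (5) gives $\sum_X|F|^2/u^2\ge0.27$ and $\sum_X|G_\nu|^2\ge0.084$. Each sum is exhausted by a single state with $R_X\propto Q\phi_i$. Without further information on $X$, the constants 0.43 and 0.102 therefore cannot be lowered below 0.27 and 0.084.

### B. The weak transition form factors of $B_c\to S$

The $0^{++}$ amplitude is the trace of Eq. (13) divided by $\sqrt3$. Only $\mathcal A^0$ and $\mathcal A^z$ survive, and

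$$\mathcal S(0^{++})=\frac13\big|q_0F+3\kappa_+q_3G_{1/3}\big|^2,\qquad |f_+|=\frac{2\sqrt{\mathcal S}}{u\sqrt{Mm}}. \tag{18}$$

### C. The weak transition form factors of $B_c\to A$

For a $1^{++}$ state with polarization $n$, we contract Eq. (13) with $\epsilon_{nij}/\sqrt2$. Up to phases:

- $\mathcal A^x$ gives $F/\sqrt2$ for $n=y$.
- $\mathcal V^x$ gives $[uF+\kappa_-(T+L)]/\sqrt2$ for $n=x$.
- $\mathcal V^z$ gives $\sqrt2\kappa_-T$ for $n=z$.

The $y$ components follow by rotation, and all others vanish. Hence

$$\mathcal S(1^{++})=q^2\Big(|F|^2+|uF+2\kappa_-G_{2/5}|^2\Big)+2\kappa_-^2q_0^2|G_{1/5}|^2, \tag{19}$$

$$|A|=\frac{\Delta\,|F|}{u\sqrt{2Mm}},\qquad |V_1|=\frac{\sqrt{2Mm}}{\Delta}\,|uF+2\kappa_-G_{2/5}|. \tag{20}$$

For a $1^{+-}$ state, Eq. (14) gives

$$\mathcal S(1^{+-})=2\kappa_+^2q^2|G_{1/5}|^2+\big|q_3F+\kappa_+q_0G_{3/5}\big|^2. \tag{21}$$

## IV. Numerical results for the form factors and decay rates

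In addition to Eq. (6), we use

$$M=6.274\ {\rm GeV},\quad \tau_{B_c}=0.510\ {\rm ps},\quad |V_{cb}|=0.042,\quad G_F=1.1664\times10^{-5}\ {\rm GeV}^{-2}.$$

We identify $Y(3940)$ with the state now called $X(3915)$, of mass 3.922 GeV, and use the same mass for $h_c'$. All our numbers follow from the closed formulae by elementary arithmetic.

Equations (17), (18) and (20) give the limits in Table I.

**Table I.** Upper limits on the form factors, to be multiplied by $\sqrt Z$.

| Final state | Form factor | Limit | Ref. [3] | Ref. [4] |
|---|---|---|---|---|
| $X(3872)$ | $\lvert A(0)\rvert$ | 0.28 | 0.53 | 0.28 |
| $X(3872)$ | $\lvert V_1(0)\rvert$ | 1.09 | 3.76 | 1.13 |
| $X(3872)$ | $\lvert V_1(q^2_{\max})\rvert$ | 0.43 | | 1.10 |
| $Y(3940)$ | $\lvert f_+(0)\rvert$ | 1.26 | 2.6 | |

To integrate Eq. (9), let $y=1-q^2/\Delta^2$, $\beta=\Delta/(2m)$ and $u_0=(M^2-m^2)/(2Mm)$. Then

$$q_0=\Delta(1+\beta y),\qquad u^2\le u_0^2y,\qquad q_3\le\Delta(1+\beta)\sqrt y .$$

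Define

$$f=u_0^2y\,(0.43+0.82\,u_0^2y),\qquad g_\nu=0.102+0.37\,\nu u_0^2y,$$

and the average $\{h\}=\frac32\int_0^1\sqrt y\,h\,dy$, for which $\{y^n\}=3/(2n+3)$. Minkowski's inequality gives

$$\Gamma\le Z\,\Gamma_0\,I,\qquad \Gamma_0=\frac{G_F^2|V_{cb}|^2\,m(M+m)\Delta^5}{72\pi^3M^2}, \tag{22}$$

where

$$\begin{aligned}
I(0^{++})&=\tfrac13\Big[\{(1+\beta y)^2f\}^{1/2}+3\kappa_+(1+\beta)\{yg_{1/3}\}^{1/2}\Big]^2,\\
I(1^{++})&=\{(1-y)f\}+\Big[u_0\{(1-y)yf\}^{1/2}+2\kappa_-\{(1-y)g_{2/5}\}^{1/2}\Big]^2\\
&\quad+2\kappa_-^2\{(1+\beta y)^2g_{1/5}\},\\
I(1^{+-})&=2\kappa_+^2\{(1-y)g_{1/5}\}+\Big[(1+\beta)\{yf\}^{1/2}+\kappa_+\{(1+\beta y)^2g_{3/5}\}^{1/2}\Big]^2 .
\end{aligned} \tag{23}$$

Here and in Eq. (17), $g_\nu$ and $|G_\nu|^2$ are in ${\rm GeV}^2$. For $X(3872)$ one has $u_0^2=0.2516$ and $\beta=0.3102$, and the three terms of $I(1^{++})$ are 0.0235, 0.0252 and 0.0172. The results are collected in Table II.

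**Table II.** Upper limits for $B_c\to Xl\bar\nu_l$ with one light lepton flavour. All widths are in units of $10^{-16}$ GeV. The last four columns are the central widths of other works, with those of Ref. [3] converted using its lifetime of 0.463 ps.

| $X$ | $m$ (GeV) | $\Gamma_0$ | $I$ | $\Gamma/Z\le$ | ${\rm BR}/Z\le$ | [3] | [4] | [5] | [6] |
|---|---|---|---|---|---|---|---|---|---|
| $X(3872)$, $1^{++}$ | 3.872 | 85.8 | 0.0659 | 5.7 | $4.4\times10^{-4}$ | 95 | 12.0 | 1.2 | 0.96 |
| $X(3940)$, if $1^{++}$ | 3.942 | 75.8 | 0.0616 | 4.7 | $3.7\times10^{-4}$ | 85 | | | |
| $\chi_{c1}(4140)$, $1^{++}$ | 4.147 | 51.4 | 0.0511 | 2.7 | $2.1\times10^{-4}$ | | | | |
| $Y(3940)$, if $0^{++}$ | 3.922 | 78.6 | 0.218 | 17.2 | $1.4\times10^{-3}$ | 102 | | 1.9 | |
| $h_c'$, $1^{+-}$ | 3.922 | 78.6 | 0.273 | 21.5 | $1.7\times10^{-3}$ | 7.5 | | 0.31 | |

The three largest widths of Ref. [3] exceed the $Z=1$ limits by factors of 17, 18 and 6. In our framework no choice of the final-state wave function can reproduce them.

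This also changes the test of $X(3940)$ proposed there, which relied on the $1^{++}$ rate being thirty times the $0^{-+}$ rate. The $1^{++}$ width is at most 1.8 times the $0^{-+}$ width of Ref. [3], which is $2.7\times10^{-16}$ GeV.

The light-front width [4] is twice the limit, and its $V_1$ at zero recoil is 2.6 times the limit. The results of Refs. [5, 6] are allowed, and so is the $h_c'$ rate of Ref. [3].

The sum rule also bounds all $1^{++}$ states with $m\ge3.872$ GeV together. At fixed $w$, the mass enters Eqs. (9) and (19) through $m^3q^2$ and $m^3q_0^2$. The derivative of the first is $m^2(3q^2-2mq_0)$, which is negative for $m>3M/5$ because $q^2\le\Delta q_0$. The second has its maximum at $m=3Mw/5$. For $1\le w\le1.119$, this maximum exceeds the value at $m=3.872$ GeV by less than 2.5%. Applying Minkowski's inequality to the sum over $X$ as well, we obtain

$$\sum_{X(1^{++}),\ m\ge3.872\,{\rm GeV}}{\rm BR}(B_c\to Xl\bar\nu_l)\le4.5\times10^{-4}. \tag{24}$$

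This includes the $D\bar D^*$ continuum.

A weaker limit needs no knowledge of the shape of $V(r)$. Replacing $Q$ by 1 and using $|c_\nu|\le1$ gives

$$|F|^2\le Zk^2\langle r^2\rangle/3,\qquad |G_\nu|^2\le Z\langle\mathbf p^2\rangle/3 .$$

The two moments obey standard inequalities [15]. The dipole sum rule gives $\langle r^2\rangle/3\le\kappa_+/\Delta_B$, where $\Delta_B$ is the $1P$–$1S$ splitting of $B_c$. We take $\Delta_B\ge0.40$ GeV, in line with the LHCb observation [16]. The variational principle for the bottomonium Hamiltonian $H_B-\kappa_-\mathbf p^2$ gives

$$\kappa_-\langle\mathbf p^2\rangle\le\bar M_{b\bar c}-\bar M_{b\bar b}+m_b-m_c\simeq0.28\ {\rm GeV},$$

with spin-averaged masses of 6.32 and 9.445 GeV. We may then put $f=2.45\,u_0^2y$ and $g_\nu=0.41$ in Eq. (23), and find

$${\rm BR}(B_c\to X(3872)l\bar\nu_l)\le1.8\times10^{-3}\,Z .$$

The corresponding width is still four times smaller than that of Ref. [3].

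The inequalities are exact consequences of Eqs. (1), (2) and (10). In QCD they receive corrections of order $v^2$ and $\alpha_s$, which we have not calculated. Reference [6] quotes relativistic effects of 34–45% in the $1^{++}$ channels. Corrections of this size cannot account for factors of 6 to 18, but the factor 2 for Ref. [4] should be read as a tension.

The factor $Z$ needs an additional caution. Suppose that higher Fock states of $B_c$ add to $h$ a piece of norm $\eta$ outside the $c\bar c$ sector. The amplitude is then at most $\sqrt Z\|Qh\|+\sqrt{1-Z}\,\eta$, whose square never exceeds $\|Qh\|^2+\eta^2$. The overall limit thus changes only at second order in $\eta$, but the proportionality to $Z$ should not be trusted for very small $Z$.

Finally, Eq. (22) turns a measured rate into a bound on the structure:

$$Z\ \ge\ \frac{{\rm BR}(B_c\to X(3872)l\bar\nu_l)}{4.4\times10^{-4}}. \tag{25}$$

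A signal at the level predicted in Ref. [6], the lowest in Table II, would require $Z\gtrsim0.17$. This is twice the 8% found in a recent Born–Oppenheimer analysis [17]. Conversely, if the bound of one third on the compact component [1] applies to $Z$, the branching fraction is below $1.5\times10^{-4}$.

## V. Summary

Earlier predictions for the weak production of the new hidden charm states assumed a pure charmonium, and they differ by two orders of magnitude. We have derived limits on the form factors and rates which hold for any inner structure of a $0^{++}$, $1^{++}$ or $1^{+-}$ state, through first order in the quark velocity. They depend only on properties of the $B_c$ and the $1P$ charmonia.

For $X(3872)$ the branching fraction is at most $4.4\times10^{-4}\,Z$, and the whole $1^{++}$ spectrum from this mass upwards is limited to $4.5\times10^{-4}$. The large rates of Ref. [3] for $X(3872)$, $X(3940)$ and $Y(3940)$ are incompatible with the limits in Table II. A future measurement will bound the charmonium content of $X(3872)$ from below. We have not obtained lower limits on the rates, and we have not treated the $\tau$ modes or negative-parity states such as $Y(4260)$.

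## Appendix: Constructing the trial wave function for the $1P$ charmonium

Put $r=ax$, with $a=(\kappa_+/\sigma)^{1/3}=1.301395\ {\rm GeV}^{-1}$. In units of $\sigma a$,

$$H_B=-\nabla^2+U,\qquad H_c=\tfrac{49}{32}H_B-\tfrac{17}{32}U,\qquad U=x-\lambda/x,$$

where $\lambda=(49/32)^{2/3}=1.328508$.

Hall and Saad [18] tabulate the ground-state energy $\zeta(\lambda)$ of $H_B$. For $\lambda=1.2,\,1.3,\,1.4,\,1.5$ it is

$$1.1808339,\quad1.0681712,\quad0.9526405,\quad0.8341622 .$$

The fourth difference of their table in this range is below $10^{-6}$, so cubic interpolation is sufficient. With the Feynman–Hellmann theorem it gives

$$\zeta=1.035532,\qquad \langle1/x\rangle=-\zeta'(\lambda)=1.149043 .$$

The virial theorem yields

$$\langle-\nabla^2\rangle=\frac{\zeta+2\lambda\langle1/x\rangle}{3}=1.362853 .$$

The moments $\mu_j=\langle x^j\rangle$ obey the hypervirial relation

$$(2j+3)\mu_{j+1}=2(j+1)\zeta\mu_j+(2j+1)\lambda\mu_{j-1}+\tfrac12j(j^2-1)\mu_{j-2},\qquad j\ge0 .$$

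It follows from the radial identity $\langle\frac12h'''+2h'(\zeta-U)-hU'\rangle=0$ with $h=x^{j+1}$. Starting from $\mu_0=1$, we find

| $j$ | $\mu_j$ | $j$ | $\mu_j$ | $j$ | $\mu_j$ |
|---|---|---|---|---|---|
| 1 | 1.199192 | 4 | 6.353905 | 7 | 95.1234 |
| 2 | 1.790546 | 5 | 14.29507 | 8 | 275.442 |
| 3 | 3.155812 | 6 | 35.37216 | 9 | 852.433 |

We choose

$$\chi\propto P(x)R(x),\qquad P=x+\tfrac12x^2+\tfrac2{25}x^4 ,$$

so that every integral is a finite combination of these moments. In particular,

$$\langle P^2\rangle=13.41465,\qquad \langle UP^2\rangle=23.10978,\qquad \langle P'^2+2P^2/x^2\rangle=22.67016 .$$

By partial integration, the last quantity is $\langle PR|H_B-\zeta|PR\rangle$ in the $P$ wave. Therefore

$$\langle\chi|H_c|\chi\rangle=\frac{\frac{49}{32}(22.67016+13.41465\,\zeta)-\frac{17}{32}(23.10978)}{13.41465}=3.25820 .$$

With the parameters of Eq. (6), a change of length scale turns $H_c$ into $\sqrt\lambda\,(-\nabla^2+x-1/x)$. Dividing by $\sqrt\lambda=1.152609$, the trial energy becomes $2.82681$.

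The lowest $P$-wave level of $-\nabla^2+x-1/x$ is $2.825647$ [18]. The second level exceeds $3.9988$, because Ref. [18] finds $3.9988997$ for the second level with the smaller centrifugal term $3/(4x^2)$. Equation (4) now gives

$$\delta^2<\frac{0.0012}{1.173},\qquad \delta<0.033 .$$

For $\phi_r$, the unnormalized moments of $d\rho_r$ are $W_n=\langle x^{n+1}P\rangle$. For $\phi_p$, partial integration gives $W_n=\frac12\langle x^{-2}(x^{n+2}P)'\rangle$. Their values are

| | $W_0$ | $W_1$ | $W_2$ |
|---|---|---|---|
| $\phi_r$ | 4.51206 | 9.16254 | 21.11131 |
| $\phi_p$ | 3.45659 | 6.41566 | 13.78451 |

Consequently,

$$C_r=\frac{4.51206^2}{\langle P^2\rangle\,\mu_2}=0.8476,\qquad C_p=\frac{3.45659^2}{\langle P^2\rangle\langle-\nabla^2\rangle}=0.6535 .$$

The variances $W_2/W_0-(W_1/W_0)^2$ are $0.5552$ and $0.5429$. Restoring $a^2=1.69363\ {\rm GeV}^{-2}$ gives Eq. (7).

## References

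[1] LHCb Collaboration, arXiv:2005.13419.

[2] LHCb Collaboration, arXiv:2406.17006.

[3] Y.-M. Wang and C.-D. Lü, arXiv:0707.4439.

[4] Z.-J. Sun, S.-Y. Wang, Z.-Q. Zhang, Y.-Y. Yang and Z.-Y. Zhang, arXiv:2308.03114.

[5] D. Ebert, R. N. Faustov and V. O. Galkin, arXiv:1007.1369.

[6] S.-H. Zhang et al., arXiv:2608.04693.

[7] W. Wang and Q. Zhao, arXiv:1512.03123.

[8] P. Colangelo, F. De Fazio, F. Loparco, N. Losacco and M. Novoa-Brunet, arXiv:2208.13398.

[9] J. D. Bjorken, SLAC-PUB-5278 (1990); N. Isgur and M. B. Wise, Phys. Rev. D 43, 819 (1991).

[10] A. K. Leibovich, Z. Ligeti, I. W. Stewart and M. B. Wise, arXiv:hep-ph/9705467.

[11] C.-H. Chang, Y.-Q. Chen, G.-L. Wang and H.-S. Zong, Phys. Rev. D 65, 014017 (2002).

[12] C. Eckart, Phys. Rev. 36, 878 (1930).

[13] E. Eichten et al., Phys. Rev. D 17, 3090 (1978).

[14] M. Alberti et al., arXiv:1608.06537; the two-flavour fit quoted in E. Braaten, C. Langmack and D. H. Smith, arXiv:1402.0438.

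[15] C. Quigg and J. L. Rosner, Phys. Rep. 56, 167 (1979); R. A. Bertlmann and A. Martin, Nucl. Phys. B 168, 111 (1980).

[16] LHCb Collaboration, arXiv:2507.02149.

[17] N. Brambilla, A. Mohapatra, T. Scirpa and A. Vairo, arXiv:2411.14306.

[18] R. L. Hall and N. Saad, arXiv:1411.2023, Tables I and IV.
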